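\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Generalised Symmetries and First Integrals of
Steen-Ermakov-Milne-Pinney Equations}\\[5mm]
{\bf ABSTRACT}
\end{center}

The Lie point symmetries of $yy^{(n+1)}+\alpha y'y^{(n)}=0$ are known. We
determine the generalised symmetries and first integrals which are polynomial,
of any degree, in the derivatives and have arbitrary analytic coefficients in
$x$ and $y$. The parameter $\alpha$ is any complex number other than
$0,-1,-2,\ldots$. For every $n\geq6$ the first integrals form a polynomial ring
on one, two or four explicit generators, and the generalised symmetries form a
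free module over this ring with the point symmetries as basis. We also find all
first integrals for $n=5$ and all Liouville integrable cases for $n=4$. Exactly
three sporadic cases occur, namely $(n,\alpha)=(4,\frac32)$, $(4,\frac73)$ and
$(5,\frac74)$.

\section{Introduction}

The equation of Steen, Ermakov, Milne and Pinney \cite{Pinney},
$$\rho''+\omega^2(t)\rho=\rho^{-3},$$
states for $\omega=0$ that $\rho^3\rho''$ is constant. One differentiation
gives the member $n=2$, $\alpha=3$ of the class
\begin{equation}\label{main}
yy^{(n+1)}+\alpha y'y^{(n)}=0 .
\end{equation}
Every member has the first integral $C=y^\alpha y^{(n)}$, and so is equivalent
to the family $y^{(n)}=Cy^{-\alpha}$.

Krishnakumar {\it et al.} \cite{KDSL} classified the point symmetries of
(\ref{main}). For $n\geq3$ and $\alpha\neq0$ there are three, with a fourth
when $\alpha=\frac{n+1}{n-1}$. The point symmetries of $y^{(n)}=f(y)$ and their
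Noether integrals were found by Bokhari {\it et al.} \cite{BMZ} for $n=4$ and
by da Silva and Freire \cite{SF} for all even $n$. The distinguished exponent
also appears in higher-derivative conformal mechanics \cite{Bar}. These results
do not decide whether there are further symmetries, depending upon the
derivatives, or further integrals. We answer both questions without any bound
on the degree.

We treat $C$ as a small parameter. Obstructing integrals and symmetries at the
first order of a perturbation is the method of Poincar\'e, as developed by
Kozlov \cite{Kozlov}, and the use of branching in the complex domain for this
purpose is due to Kozlov and Ziglin \cite{Kozlov,Ziglin}. Our contribution is
the solution of the resulting conditions for arbitrary $n$. We obtain it by
restricting them to lines in the space of polynomials with a double zero.

\section{Symmetry Properties}

Throughout, $n\geq4$ and $\alpha\in\CC\setminus\{0,-1,-2,\ldots\}$. These are
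exactly the values of $\alpha$ for which $y^{-\alpha}$ is singular at $y=0$, as
it is in the original equation. We write
$$y_j=y^{(j)},\qquad N=n-1,\qquad m=-\alpha,\qquad \sigma=-N(m+1)-2 .$$
Thus $\sigma=0$ means that $\alpha=\frac{n+1}{n-1}$.

Fix a disc in the $x$-plane and a disc, not containing $0$, in the $y$-plane.
Let $\cA$ be the ring of polynomials in $y_1,\ldots,y_n$, or equally in
$y_1,\ldots,y_N,C$, with coefficients analytic in $(x,y)$ on the product of the
discs. Let $D$ be the total derivative on the solutions of (\ref{main}). A
first integral is a solution of $DI=0$. A generalised symmetry \cite{Olver} is
identified with its characteristic $\varphi$, and the condition on $\varphi$ is
that $X_\varphi=\sum_{j=0}^n(D^j\varphi)\partial_{y_j}$ commute with $D$. The
point symmetries of \cite{KDSL} are spanned by $y$ and
$$\varphi_0=y_1,\qquad \varphi_1=xy_1-\frac{n}{1+\alpha}\,y,\qquad
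\varphi_2=x^2y_1-Nxy\quad(\text{only if }\sigma=0).$$
The $\varphi_i$ preserve $C$, whereas $X_yC=(1+\alpha)C$.

We first collect some integrals. Put
$$\langle u,w\rangle=\sum_{j=0}^N(-1)^ju^{(j)}w^{(N-j)},\qquad
\psi_\xi=\xi y_1-\tfrac N2\xi'y,$$
where $\xi(x)$ is a polynomial of degree at most two. The derivative of
$\langle u,w\rangle$ is $uw^{(n)}+(-1)^Nu^{(n)}w$, and
$\psi_\xi^{(n)}=\xi y_{n+1}+\frac{n+1}{2}\xi'y_n$. For even $n$ the expression
$\frac12\langle\psi_\xi,y\rangle+\frac12\xi yy_n$ is therefore free of $y_n$
and has derivative $\psi_\xi y_n$. Hence
$$J_\xi=\tfrac12\langle\psi_\xi,y\rangle+\tfrac12\xi yy_n
-\xi C\,\frac{y^{1-\alpha}}{1-\alpha}$$
is a first integral for $\xi=1$, and for every $\xi$ if $\sigma=0$. (If
$\alpha=1$, the last fraction is replaced by $\log y$.) These are the Noether
integrals of \cite{BMZ,SF}. For odd $n$ and $\alpha=1$ there is the integral
$$K=\tfrac12\langle y,y\rangle-Cx .$$

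The first two members, $n=4$ and $n=5$, have more. Let $E$ be the left side of
(\ref{main}). For $n=4$ direct differentiation gives
\begin{equation}\label{s1}
\bigl(3yy_3^2-3y_1y_2y_3+y_2^3-6yy_2y_4\bigr)'=-6y_2E
\end{equation}
when $\alpha=\frac32$, and
\begin{equation}\label{s2}
\begin{split}
\bigl(9y^2y_3^2-18yy_1y_2y_3+6yy_2^3+8y_1^3y_3-3y_1^2y_2^2
-6y(3yy_2-y_1^2)y_4\bigr)'\\=-6(3yy_2-y_1^2)E
\end{split}
\end{equation}
when $\alpha=\frac73$. The former case is to be expected, for it describes
travelling waves of the integrable equation $u_t=(u^{-2/3})_{xxxxx}$ (see
\cite{DP}). For $n=5$ and $\alpha=\frac74$ we have $M'=-12y_1E$, where
$$M=3(4yy_2-3y_1^2)y_4-6yy_3^2+6y_1y_2y_3-2y_2^3-12yy_1y_5 .$$
Our main result is that nothing of this kind happens again.

\begin{theorem}\label{T1}
Let $n\geq5$ and $\alpha\notin\{0,-1,-2,\ldots\}$.

{\rm(a)} The first integrals of {\rm(\ref{main})} in $\cA$ are the polynomials
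in $C$ and the integrals listed below. These generators are algebraically
independent.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$n$ even & $\alpha=\frac{n+1}{n-1}$ & $J_1,\ J_x,\ J_{x^2}$\\
$n$ even & all other cases & $J_1$\\
\hline
$n$ odd & $\alpha=1$ & $K$\\
$n=5$ & $\alpha=\frac74$ & $M$\\
$n$ odd & all other cases & none\\
\hline
\end{tabular}
\end{center}

{\rm(b)} Suppose that $(n,\alpha)\neq(5,\frac32),(5,\frac74)$. Every
generalised symmetry in $\cA$ is, in exactly one way, a linear combination of
the point symmetries $y$ and $\varphi_i$ whose coefficients are first integrals
in $\cA$.

{\rm(c)} A first integral or generalised symmetry which is rational in
$x,y,y_1,\ldots,y_n$ is the quotient of one in $\cA$ by a first integral in
$\cA$.
\end{theorem}

\begin{theorem}\label{T2}
Let $n=4$ and $\alpha\notin\{0,-1,-2,\ldots\}$. There is a first integral in
$\cA$, free of $x$ and functionally independent of $C$ and $J_1$, if and only
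if $\alpha\in\{\frac32,\frac53,\frac73\}$.
\end{theorem}

We denote the listed integrals collectively by $J$. For $n=4$ this means $J_1$
alone.

\subsection{The expansion in $C$}

Let $V$ be the space of polynomials in $t$ of degree at most $N$. We replace
the coordinates $y,y_1,\ldots,y_N$ by the Taylor polynomial
$$P(t)=\sum_{j=0}^N\frac{y_j}{j!}(t-x)^j=\sum_{j=0}^Np_jt^j\in V .$$
From now on a prime denotes the derivative with the $p_j$ and $C$ held fixed.
In identities between functions of $x$ we write $P$ for $P(x)=y$. Let
$\nabla_x$ be the derivative on $V$ in the direction $e_x=(t-x)^N$. Then
\begin{equation}\label{D}
DF=F'+\frac{C}{N!}ZF,\qquad Z=P(x)^m\nabla_x .
\end{equation}
Let $\cR=\CC[V][x]=\CC[x,y,y_1,\ldots,y_N]$. We call $G\in\cR$ {\it exact} if
\begin{equation}\label{exact}
G=Q'P+mQP'+bPP',\qquad Q\in\cR,\quad b\in\CC[V],
\end{equation}
with $b=0$ unless $m=-1$. This means that $P^{m-1}G=(QP^m+b\log P)'$. The exact
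elements form a $\CC[V]$-module.

\begin{lemma}\label{L1}
Let $F\in\cA$ be free of $C$. If $F'=0$, then $F\in\CC[V]$. If $F'=P^{m-1}G$,
where $G\in\CC[V][x]$ has degree at most $2N$ in $x$, then $G$ is exact.
\end{lemma}

\begin{proof}
If $F'=0$, then $F$ is locally a function on $V$. Let $l$ be its degree in
$y_1,\ldots,y_N$. If $W\in V$ vanishes at $x$, motion in the direction $W$
leaves $y=P(x)$ fixed, so the derivative of $F$ of order $l+1$ in that
direction is zero. As $x$ varies these $W$ fill an open set. Hence $F$ is a
polynomial.

For the second assertion we use the original coordinates. The operators
$\Theta=\sum_{j=0}^Ny_j\partial_{y_j}$ and $\partial_x$ commute with the prime.
Some polynomial in $\Theta$ with simple roots in $m+\mathbb Z$ annihilates
$P^{m-1}G$, and therefore maps $F$ into $\CC[V]$. The image is annihilated by a
polynomial in $\Theta$ with simple integer roots. In the same way a power of
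$\partial_x$ annihilates $F$. Solving these Euler equations for the
coefficients of $F$ we obtain $F=y^mQ+b$ if $m\notin\mathbb Z$ and
$F=y^mQ+b\log y$ if $m\in\mathbb Z$, with $Q,b\in\cR[1/y]$. In both cases
$b'=0$, so $b\in\CC[V]$, and in the first case we may take $b=0$. Thus
$$G=Q'P+mQP'+bP^{-m}P'.$$
A pole of $Q$ of order $j\geq1$ on $y=0$ would give a pole of $G$, because
$m-j\neq0$. Hence $Q\in\cR$. For an integer $m\leq-2$ the sum of the residues
of $P^{m-1}G=O(x^{-N})$ is both $Nb$ and zero.
\end{proof}

We call a polynomial tensor field $\Omega$ on $V$ {\it admissible} if every
component of $P^{1-m}L_Z\Omega$ is exact. Here $L_Z$ is the Lie derivative,
with $x$ as a parameter. By (\ref{D}) and Lemma \ref{L1}, applied at the orders
$C^0$ and $C^1$, the value $I^0$ at $C=0$ of a first integral is an admissible
function. Likewise, if $\varphi$ preserves $C$, the value of $X_\varphi$ at
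$C=0$ is an admissible vector field. We regard a vector field as a map
$Y:V\to V$ and write $Y(x)$ for the value of the polynomial $Y(P)$ at $x$. The
point symmetries $\varphi_i$ give
$$T_0=P',\qquad T_1=tP'-\frac{n}{1+\alpha}P,\qquad
T_2=t^2P'-NtP\quad(\text{only if }\sigma=0).$$

For a vector field, admissibility is the $V$-valued identity
\begin{equation}\label{vec}
mY(x)e_x-P\,\nabla_xY=Q'P+mQP'+bPP' .
\end{equation}
For a function $I$ it is (\ref{exact}) with $G=P\nabla_xI$. In that case $P$
divides $Q$, and so
\begin{equation}\label{fun}
R:=\nabla_xI=AP+BP',\qquad B'=(m+1)A,\qquad A,B\in\cR .
\end{equation}
Since $P$ divides $Q$, differentiation of $QP^m+b\log P$ with respect to the
$p_j$ shows that $dI$ is admissible. Sums and exterior products of admissible
fields are admissible, and so are their transforms under $P(t)\mapsto cP(at+r)$.

On $V$ the form $\langle\cdot,\cdot\rangle$ is the classical $sl(2)$-invariant
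pairing, symmetric for odd $n$ and skew for even $n$. Because
$\langle W,e_x\rangle=N!\,W(x)$, we have $N!\,dI=\langle R,\cdot\rangle$. For
$J_\xi^0$, $K^0$ and $M^0$ the polynomial $R$ is a nonzero multiple of
$$\xi P'-\tfrac N2\xi'P,\qquad P,\qquad 4PP''-3P'^2,$$
respectively. If $\xi P'+hP=0$ with $h$ a polynomial, then $\xi$ vanishes at
every zero of $P$. Also $4PP''=3P'^2$ only if $P^{1/4}$ is affine. We conclude
that
\begin{itemize}
\item[$(*)$] wherever $P$ has at least three distinct zeros, the $dJ^0$ are
linearly independent, and so are $P$ and the $T_i$.
\end{itemize}
For $n\geq5$ the remaining $P$ form a set of codimension at least two.

\begin{theorem}\label{T3}
{\rm(a)} If $n\geq5$, every admissible function is a polynomial in the $J^0$.

{\rm(b)} If $n\geq5$ and $(n,\alpha)\neq(5,\frac32),(5,\frac74)$, every
admissible vector field is $\sum c_iT_i$ with admissible functions $c_i$.

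{\rm(c)} If $n=4$ and $\alpha\notin\{\frac32,\frac53,\frac73\}$, every
admissible function invariant under translation of $t$ is a polynomial in
$J_1^0$.
\end{theorem}

We prove this in Section 3.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Here degree means degree in $y_1,\ldots,y_N,C$. The part of highest degree of a
listed integral is the restriction of $J^0$ to the hyperplane $P(x)=0$. For
each $x$ these parts are algebraically independent. This needs proof only when
there are three of them. Dependence of their differentials would give
$\xi P'-\frac N2\xi'P=c(t-x)^N$ with $\xi\neq0$. At a point $P$ with three
distinct zeros, one of them double and different from $x$, this forces $c=0$
and contradicts $(*)$. It follows that the generators are algebraically
independent. It also follows that, for polynomials $\phi$ and $c_i$, the
degrees of $\phi(J)$ and of $\sum c_i(J)\varphi_i$ do not drop when $C$ is set
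to zero. For the latter, note that the highest part of $\varphi_i$ is $x^iy_1$.

Let $I\in\cA$ be a first integral. By Theorem \ref{T3}(a), $I^0=\phi(J^0)$.
Then $(I-\phi(J))/C$ is a first integral in $\cA$ of lower degree, and
induction proves Theorem \ref{T1}(a). The same induction with Theorem
\ref{T3}(c) proves necessity in Theorem \ref{T2}. For sufficiency we take
(\ref{s1}), (\ref{s2}) and, when $\alpha=\frac53$, $J_x^2-J_1J_{x^2}$. At $C=0$
the first two contain $y$, whereas $J_1^0=y_1y_3-\frac12y_2^2$ does not. The
third is independent of $J_1$ because the three $dJ_\xi^0$ are independent.

Let $\varphi\in\cA$ be a symmetry which preserves $C$. By Theorem \ref{T3} it
agrees at $C=0$ with some $\sum c_i(J)\varphi_i$. We subtract, divide by $C$
and use induction on the degree. For an arbitrary symmetry $\varphi$, the
function $I=X_\varphi C$ is a first integral and $C\varphi-Iy/(1+\alpha)$
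preserves $C$. Thus $C\varphi$ is a combination of $y$ and the $\varphi_i$ with
first integrals as coefficients. By $(*)$ these coefficients vanish at $C=0$
and may be divided by $C$. Uniqueness follows from $(*)$ in the same way. This
proves (b).

For (c), let $F\neq y$ be an irreducible factor of the denominator. If $F$ did
not divide $yDF$, each application of $D$ would raise the order of the pole on
$F=0$, and the determining equation could not hold. Hence $yDF=\Lambda F$. Give
$y_j$ the weight $j$. The operator $yD$ is homogeneous of degree one in
$y,\ldots,y_n$, does not raise the degree in $x$, and raises the weight by at
most one. Therefore $\Lambda=ay+cy_1$ with $a$ and $c$ constant. The part $F_*$
of $F$ of least weight satisfies $\partial_xF_*=aF_*$, so $a=0$. Thus
$y^{-c}F$ is a first integral in $\cA$, and a product of such integrals clears
the denominator. \qed

\section{Singularity Analysis}

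We prove Theorem \ref{T3} by examining (\ref{vec}) and (\ref{fun}) where two
singularities of $P(x)^m$ coalesce. We begin with two algebraic facts.

\begin{lemma}\label{L2}
{\rm(a)} If $\mu G$ is exact, where $0\neq\mu\in\CC[V]$ and $G\in\cR$, then $G$
is exact.

{\rm(b)} If $I\in\CC[V]$ and $dI$ is generically a linear combination of the
$dJ^0$, then $I$ is a polynomial in the $J^0$.
\end{lemma}

\begin{proof}
(a) We may take $\mu$ to be irreducible. Write $\mu G$ in the form
(\ref{exact}). On $\mu=0$ the function $QP^m+b\log P$ is constant in $x$.
Polynomials without a simple zero form a set of dimension at most $N/2+1<N$, so
a generic point of $\mu=0$ has a simple zero. Hence $b=0$ and $Q=cP^{-m}$ on
$\mu=0$, with $c=0$ unless $m$ is an integer. In the integer case
$c=Q(x)P(x)^m$ for every $x$, so $c$ is regular on $\mu=0$ except perhaps at
$P=0$. A hypersurface is Cohen--Macaulay, and so in dimension at least two a
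regular function on it extends across a point. Thus $c$ is the restriction of
a polynomial. We subtract $cP^{-m}$ from $Q$ and divide by $\mu$.

(b) We may take $I$ to be homogeneous. The $dJ^0$ are independent outside a set
of codimension at least two (for $n=4$, outside $P'=0$). Hence
$dI=\sum c_i\,dJ_i^0$ with polynomial $c_i$. Locally $I$, and therefore each
$c_i$, is a function of the $J^0$. Euler's identity and induction on the degree
complete the proof.
\end{proof}

Until Case 3 we suppose that $N\geq4$, and we put $d=N-2$ and
$\epsilon=(-1)^N$. Let $\Delta$ be the discriminant, an irreducible polynomial
on $V$. The hypersurface $\Delta=0$ contains the lines
$$P=x^2+p_3x^3+\cdots+p_{N-1}x^{N-1}+sx^N=x^N\bigl(g(z)+s\bigr),\qquad z=1/x,$$
with parameter $s$. Here $g$ has degree $d$ and $g(0)=0$. Along such a line
$\nabla_0=\partial_s$. We call the line {\it generic} if $g$ has $d-1$ distinct
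nonzero critical values. The images of the generic lines under
$P(t)\mapsto cP(t+r)$ are dense in $\Delta=0$. In the ring
$\cL=\CC[x,x^{-1},s]$ the element $P$ is prime and does not divide $P'$.

\begin{lemma}\label{L3}
Let $(N,m)\neq(4,-\frac32)$. An admissible tensor field which vanishes on
$\Delta=0$ is zero.
\end{lemma}

\begin{proof}
Suppose that the field is $\Delta^j\Omega$, where $j\geq1$ and a component
$\omega$ of $\Omega$ is not divisible by $\Delta$. After a substitution,
$\omega$ is not identically zero on some generic line. By Lemma \ref{L2}(a),
$j\omega P\nabla_x\Delta$ is congruent modulo $\Delta$ to an exact element. At
a general point of the line $d\Delta$ is a nonzero multiple of $dp_0$, so
$\nabla_x\Delta$ is a nonzero multiple of $x^N$. On the line we therefore have
$Q=qP$ with $q\in\cL$, and
\begin{equation}\label{tr}
c(s)x^N=q'P+(m+1)qP'+b(s)P',\qquad 0\neq c\in\CC[s].
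\end{equation}
If $N=4$ and $m\in\{-\frac52,-\frac72,\ldots\}$, this is impossible. Indeed
$qP^{m+1}$ is then meromorphic at $x=0$, while the residue of $x^4P^m$ there is
a polynomial in $s$ with constant term $\binom{m}{-2m-5}p_3^{-2m-5}\neq0$.

In the other cases choose an identity (\ref{tr}) with $\deg c$ least. Let
$-s_0$ be a critical value of $g$. At $s_0$ the polynomial $P$ has a nonzero
double zero, and so $c(s_0)=0$. Consequently $b(s_0)=0$, and
$q=\kappa P^{-m-1}$ at $s_0$. If $\kappa\neq0$, then $-m-1$ is a nonnegative
integer. For $N\geq5$ this is because $P$ has a simple zero. For $N=4$ it is
because the possible half-integers have been excluded. We subtract
$\kappa P^{-m-1}$ from $q$ and divide (\ref{tr}) by $s-s_0$, which contradicts
the choice of $c$.
\end{proof}

\begin{lemma}\label{L4}
Fix a generic line.

{\rm(a)} Let $W=W_0+s(a_1x^{N-1}+a_0x^N)$, with $W_0\in V$, vanish for every
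$s$ at every multiple zero of $P$. Then
\begin{equation}\label{form}
W=hP+\xi P',\qquad \xi=\xi_0+\xi_1x+\xi_2x^2,\qquad
h=\frac{h_{-1}}{x}+h_0-N\xi_2x,
\end{equation}
with coefficients independent of $s$.

{\rm(b)} Let $f=f_{-1}/x+f_0+f_1x\neq0$ have constant coefficients, and let
$$x^{N(m+2-\nu)}f=q'P+\nu qP',\qquad q\in\cL,\quad \nu\in\{m+1,m+2\}.$$
Then $\nu\neq0$. If $f_{-1}=0$, then $N=4$, $\sigma=1$ and $f_0\neq0$. If
$f_{-1}\neq0$, then either $N=5$, or $N=4$ and $\sigma\in\{0,2\}$.
\end{lemma}

\begin{proof}
(a) Since $W(0)=0$, the expression $z^NW-(a_1z+a_0)(g+s)$ is a polynomial in
$z$ of degree at most $d+1$. It is free of $s$ and vanishes at the critical
points of $g$. It is therefore $g_z$ times a polynomial of degree at most two.
Now use $x^Ng_z=NxP-x^2P'$.

(b) With $u=-x^{N\nu}q$ the hypothesis reads $z^\sigma f=u_z(g+s)+\nu ug_z$.
Write $u$ as a finite sum $\sum_ju_j(z)(g+s)^j$. Then
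$$z^\sigma f=\nu g_zu_0,\qquad (u_{j-1})_z=-(\nu+j)g_zu_j\quad(j\geq1).$$
By descending induction each $u_j$ is a polynomial in $g$. Thus
$$z^{\sigma-1}(f_1+f_0z+f_{-1}z^2)=\nu g_z\phi(g)$$
for a polynomial $\phi$, and $\nu\neq0$. As $g_z(0)\neq0$, the right side has
at least $(d-1)(1+\deg\phi)$ nonzero roots, counted with multiplicity. If
$f_{-1}=0$, it follows that $d=2$, $\phi$ is constant, $f_0f_1\neq0$ and
$\sigma=1$. If $f_{-1}\neq0$, then $d\leq3$, and for $d=2$ we have
$\deg\phi\leq1$ and $\sigma=2\deg\phi$.
\end{proof}

The value $m=-\frac32$ requires a limiting argument. Put $x=s^{-1/d}\tau$ and
let $s\to+\infty$. Then
\begin{equation}\label{lim}
s^{2/d}P\longrightarrow\Pi=\tau^2+\tau^N .
\end{equation}
For $\nu=-\frac12$ and $\nu=-\frac32$ the map $U\mapsto U'\Pi+\nu U\Pi'$ is
injective on polynomials. Hence, in the rescaled equations below, convergence
of the right side implies convergence of the solution, whose degree is bounded.

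\subsection{Case 1: functions, $n\geq5$}

Let $I$ satisfy (\ref{fun}). Because $\deg R\leq N$, comparison of leading
terms shows that
\begin{equation}\label{degB}
\deg B\leq1\quad\text{or}\quad\deg B=\sigma+2 .
\end{equation}
If $n$ is odd and $\sigma=0$, then $R=BP'-\frac N2B'P$ with $\deg B\leq2$. The
pairing is symmetric and $sl(2)$-invariant, so
$N!\,dI[P]=\langle R,P\rangle=0$. By Euler's identity $I$ is constant. We now
exclude this case, and with it $(N,m)=(4,-\frac32)$.

It suffices to show that, for every admissible $I$, the form $dI$ is a
combination of the $dJ^0$ on every generic line. The exterior product of $dI$
with the $dJ^0$ then vanishes on $\Delta=0$, and Lemmas \ref{L3} and
\ref{L2}(b) apply.

{\it Step 1: $R$ is affine in $s$.} On $V$ we have $R(0)=A(0)p_0+B(0)p_1$.
Since $\nabla_0\nabla_xI=\nabla_x\nabla_0I$, on the line
\begin{equation}\label{Rs}
\partial_sR=\epsilon\bigl(A(0)x^N-NB(0)x^{N-1}\bigr).
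\end{equation}
The coefficients of $x$ and $x^2$ in $R$ are $2B(0)$ and $(2m+3)A(0)+3p_3B(0)$.
By (\ref{Rs}) they are constant. Hence $B(0)$ is constant, and so is $A(0)$ if
$m\neq-\frac32$.

Let $m=-\frac32$ and suppose that $A(0)\sim as^{l-1}$ with $a\neq0$ and
$l\geq2$. Put $B=as^{l-1-1/d}U(\tau)$. In the limit (\ref{lim}), equations
(\ref{fun}) and (\ref{Rs}) give
$$U\Pi'-2U'\Pi=\frac{\epsilon}{l}\tau^N,\qquad U'(0)=-\tfrac12 .$$
The only polynomial solution of the first equation is $U=\epsilon\tau/(dl)$.
As $dl\geq4$, this is a contradiction.

{\it Step 2: the form of $R$.} By Lemma \ref{L4}(a), $R$ has the form
(\ref{form}). The coefficient of $x$ and equation (\ref{Rs}) give
\begin{equation}\label{con}
h_{-1}+2\xi_0=2B(0),\qquad h_{-1}+N\xi_0=-\epsilon NB(0),\qquad
h_0+N\xi_1=\epsilon A(0).
\end{equation}
Comparing (\ref{fun}) with (\ref{form}) we find $B=\xi+qP$ and $A=h-qP'$ with
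$q\in\cL$. The relation $B'=(m+1)A$ becomes
$$f:=(m+1)h-\xi'=q'P+(m+2)qP',$$
where $f_{-1}=(m+1)h_{-1}$, $f_0=(m+1)h_0-\xi_1$ and $f_1=\sigma\xi_2$.

Suppose that $f=0$. Then $q$ is a multiple of $P^{-m-2}$, and is zero unless
$-m-2$ is a nonnegative integer. So $q$ is a polynomial in $x$, whence
$h_{-1}=0$, $B(0)=\xi_0$ and $A(0)=h_0$. Together with (\ref{con}) this yields
$$\xi_1=(m+1)h_0,\qquad\sigma\xi_2=0,\qquad(1+\epsilon)\xi_0=0,\qquad
\bigl(1-\epsilon+N(m+1)\bigr)h_0=0 .$$
For even $n$ we have $\epsilon=-1$ and $\sigma h_0=\sigma\xi_2=0$. Thus
$R=\xi_0P'$ if $\sigma\neq0$, and $R=\xi P'-\frac N2\xi'P$ if $\sigma=0$. For
odd $n$ we obtain $R=h_0P$ with $(m+1)h_0=0$. These are the required forms.

It remains to decide when $f$ can be nonzero. For even $n$, (\ref{con}) gives
$h_{-1}=0$, and Lemma \ref{L4}(b) gives $f=0$. For odd $n$ that lemma leaves
only $N=4$ and $\sigma\in\{0,1,2\}$. We have excluded $\sigma=0$, and
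$\sigma=2$ makes $\nu=m+2$ vanish.

The value $\sigma=1$ is the case $(n,\alpha)=(5,\frac74)$. Here $f_{-1}=0$, so
$h_{-1}=\xi_0=B(0)=0$ by (\ref{con}). The coefficient of $x^2$ in
$4PP''-3P'^2$ is $-4$. After subtraction of a constant multiple of $M^0$ from
$I$ we may therefore suppose that $R$ has no term in $x^2$. Then $A(0)=0$ and
$h_0+2\xi_1=0=h_0+4\xi_1$. Hence $f_0=0$, so $f=0$ by Lemma \ref{L4}(b), and
$R=0$. This proves Theorem \ref{T3}(a).

\subsection{Case 2: vector fields, $n\geq5$}

Let $Y$ satisfy (\ref{vec}), and write $Y(x)=\sum Y_jx^j$ and $Q=\sum Q_jx^j$.
Setting $x$ equal to a multiple zero of $P$ shows that $Y$ vanishes at that
zero. We shall show that $Y$ is a combination of the $T_i$ on any given generic
line.

{\it Step 1: the derivative of $Y$ along the line.} On the hyperplane $p_1=0$,
equation (\ref{vec}) at $x=0$ gives
\begin{equation}\label{lam}
Y_0=\lambda p_0,\qquad Q_1=m\lambda t^N-\nabla_0Y,
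\end{equation}
for a polynomial $\lambda$ on that hyperplane. On the line, the coefficients of
$x$ and $x^2$ in (\ref{vec}) give $Y_1t^N=2Q_0$ and
$$m(Y_2t^N-NY_1t^{N-1})-\partial_sY=(1+2m)Q_1+3mp_3Q_0 .$$
Elimination of $Q_0$ and $Q_1$ yields
$$2\,\partial_sY=\bigl((1+2m)\lambda+\tfrac32p_3Y_1-Y_2\bigr)t^N+NY_1t^{N-1}.$$
In particular $Y_1$ and $Y_2$ are constant. We subtract a constant multiple of
$T_0$ so that $Y_1=0$ on the line. Then
\begin{equation}\label{Ys}
2\,\partial_sY=\bigl((1+2m)\lambda-Y_2\bigr)t^N .
\end{equation}

{\it Step 2: $\lambda$ is constant.} Put $t=0$ in (\ref{vec}), and from now on
let $Q$ and $b$ denote the resulting scalars. The left side becomes
$m(-x)^NY(x)-P\nabla_xY_0$, where
$$\nabla_xY_0=\sum_{j=0}^N\binom Nj(-x)^{N-j}\frac{\partial Y_0}{\partial p_j}.$$
On $p_1=0$ we have
$\partial Y_0/\partial p_j=p_0\,\partial\lambda/\partial p_j$ for $j\geq2$, and
$Q_1=-p_0\lambda_s$ by (\ref{lam}). For $P$ on the line, the polynomial
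$Y(P(t-r))$ vanishes at $t=r$. Differentiation at $r=0$ gives
$2\,\partial Y_0/\partial p_1=Y_1=0$. Hence on the line
\begin{equation}\label{E0}
\epsilon x^N\bigl(mY(x)-\lambda P\bigr)=Q'P+mQP'+bPP' .
\end{equation}
If we differentiate with respect to $p_0$, denoted by a dot, before restricting
to the line, we obtain
\begin{equation}\label{E1}
-\lambda_sx^2+O(x^3)=\dot Q'P+m\dot QP'+Q'+bP'+\dot bPP' .
\end{equation}
The left side of (\ref{E0}) is $O(x^{N+2})$, and $Q_1=0$ on the line. The
coefficients of $x$ and $x^3$ give $Q_0=0$ and $(1+m)Q_2+b=0$. If $m\neq-1$,
then $b=Q_2=0$. If $m=-1$, then $b=0$, and we arrange that $Q_2=0$ by
subtracting $Q_2P$ from $Q$, which does not change $Q_1$. The coefficient of
$x^4$ in (\ref{E0}) and those of $x$ and $x^2$ in (\ref{E1}) now give
$$(3+2m)Q_3=0,\qquad \dot Q_0=0,\qquad 3Q_3=2m\lambda_s .$$
Thus $\lambda$ is constant if $m\neq-\frac32$.

Let $m=-\frac32$, so that $Q_3=-\lambda_s$, and suppose that
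$\lambda\sim as^{l-1}$ with $a\neq0$ and $l\geq2$. By (\ref{Ys}),
$Y_N\sim-as^l/l$. Put $Q=\epsilon as^{l-2-3/d}U(\tau)$. In the limit
(\ref{lim}), equation (\ref{E0}) becomes
$$U'\Pi-\tfrac32U\Pi'=\tau^N\Bigl(\frac{3}{2l}\tau^N-\Pi\Bigr),$$
whose only polynomial solution is
$$U=\frac{2(l-1)}{dl}\,\tau^3+\frac{2l-3}{dl}\,\tau^{N+1}.$$
But $Q_3=-\lambda_s$ requires the coefficient of $\tau^3$ to be $\pm(l-1)$. As
$dl\geq4$, this is a contradiction.

{\it Step 3: the form of $Y$.} By (\ref{Ys}) and Lemma \ref{L4}(a), $Y$ has the
form (\ref{form}). It has no term in $x$ and none in $sx^{N-1}$, so
$h_{-1}=\xi_0=0$. From (\ref{E0}) we obtain $\epsilon Q=x^N\xi+qP$ with
$q\in\cL$, and then
$$x^Nf=q'P+(m+1)qP',\qquad f=mh_0-\lambda-(N+1)\xi_1+\sigma\xi_2x .$$
Since $(N,\sigma)\neq(4,1)$, Lemma \ref{L4}(b) gives $f=0$. In particular
$\xi_2=0$ unless $\sigma=0$. We subtract $\xi_1T_1+\xi_2T_2$ from $Y$. The new
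field is admissible and satisfies $Y=h_0P$ and $\lambda=mh_0$ on the line.
Equation (\ref{Ys}) reduces to
$$(2m+3)(m-1)h_0=0 .$$
Hence $h_0=0$ if $m\neq-\frac32$.

Let $m=-\frac32$, so that $N\geq5$ and $\sigma\neq0$. What we have shown
applies to every generic line and every transform of $Y$. Therefore, near a
general point of our line, the restriction of $Y$ to $\Delta=0$ lies in the
span $S$ of $P$, $P'$ and $tP'$. Put
$$X=\mathop{\rm Res}_{x=0}P^{-3/2}e_x=\binom N2t^{N-2}+O(t^{N-1}).$$
This vector is independent of $s$ and is tangent to $p_0=p_1=0$. Multiplying
(\ref{vec}) by $P^{m-1}$ and taking the residue at $x=0$ we obtain
$dY[X]=mh_0X$. On the other hand, differentiation of $Y=c_0P+c_1P'+c_2tP'$
along $X$ gives $dY[X]\equiv h_0X$ modulo $S$. If $h_0\neq0$, then $X\in S$ for
general $s$. Since $X=O(t^3)$, it is then a multiple of
$tP'-2P=p_3t^3+\cdots+(N-2)st^N$. The coefficients of $t^{N-2}$ and $t^N$ allow
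this for at most one $s$. Hence again $h_0=0$.

{\it Step 4: conclusion.} The exterior product of $Y$ with the $T_i$ is
admissible and vanishes on $\Delta=0$. By Lemma \ref{L3} it is zero. By $(*)$,
$Y=\sum c_iT_i$ with $c_i$ regular outside a set of codimension at least two,
and hence polynomial. The components of $\sum(P\nabla_xc_i)T_i$ are exact.
Cramer's rule and Lemma \ref{L2}(a) show that each $c_i$ is admissible. This
proves Theorem \ref{T3}(b).

\subsection{Case 3: functions, $n=4$}

Let $I\neq0$ be admissible with $dI[P']=0$, and put $k=\sigma+2=-3(m+1)$.

Suppose first that $k$ is not an integer greater than one and prime to three.
At a generic $P$ we may then take $\deg B\leq1$ and $A$ constant. This follows
from (\ref{degB}), because when $k$ is a positive multiple of three we may
subtract a multiple of $P^{k/3}$ from $B$ without changing $R$. Now
$$0=\langle R,P'\rangle=(2m+3)A\,(P''^2-2P'P''').$$
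As $m\neq-\frac32$, we have $A=0$. Thus $R$ is a multiple of $P'$ and Lemma
\ref{L2}(b) applies.

The values $k=2$ and $k=4$ are $\alpha=\frac53$ and $\alpha=\frac73$. There
remain the integers $k\geq5$ prime to three. Write a generic cubic as
$P=\ell_2^3-\ell_1^3$, with $\ell_i=a_it+b_i$, and put
$\delta=a_1b_2-a_2b_1$. The polynomials in the $a_i$ and $b_i$ which are
invariant under translation are the polynomials in $a_1$, $a_2$ and $\delta$.
We may take $I$ to be homogeneous under the scalings of both $P$ and $t$. Then
$$I=\delta^eF(a_1,a_2),\qquad J_1^0={\rm const}\cdot\delta^2a_1a_2,$$
with $F$ homogeneous of some degree $w$.

In the plane of $u=\ell_1(x)/\ell_2(x)$ take a figure of eight about $1$ and
$\zeta=\exp(2\pi i/3)$. On it $P^m$ is single-valued. Put $X=\oint Z\,dx$ and
$$\Phi=\oint P^{m+1}dx=\delta^{1-k}\Psi(a_1,a_2),\qquad
\Psi=\oint(a_1-a_2u)^{k-2}(1-u^3)^{-k/3}du .$$
By analytic continuation of the Beta integral, $\oint u^j(1-u^3)^{-k/3}du$ is a
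nonzero multiple of
$$(1-\zeta^{j+1})\,\Gamma\Bigl(\frac{j+1}{3}\Bigr)\Big/
\Gamma\Bigl(\frac{j+4-k}{3}\Bigr).$$
This is nonzero for $j=0,3$ if $k\equiv2$, and for $j=1,4$ if $k\equiv1$
modulo three. Hence $\Psi$ contains at least two monomials.

Admissibility gives $XI=XJ_1^0=0$. We also have
$dJ_1^0=\langle P',\cdot\rangle$ and
$d\Phi=\frac{m+1}{6}\langle\cdot,X\rangle$, so that $X\Phi=0$. The degrees in
$\delta$ and in $(a_1,a_2)$ show that $J_1^0$ and $\Phi$ are independent. Hence
$P'$ and $X$ are independent. The three forms $dI$, $dJ_1^0$ and $d\Phi$
annihilate both vectors, and so they are dependent.

Put $a_1=a\rho$ and $a_2=a/\rho$. The vanishing of the Jacobian with respect to
$\delta$, $a$ and $\rho$ reads
$(2k-3)\partial_\rho\log F=(w-e)\partial_\rho\log\Psi$. Therefore
$$F^{2k-3}={\rm const}\cdot\Psi^{w-e}\quad\text{on }a_1a_2=1 .$$
Since $\Psi$ has a zero on this curve, $w\geq e$. Suppose that $w>e$. A
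monomial $\prod p_j^{n_j}$ of $I$ satisfies $w-e=\sum(3j-6)n_j\leq3n_3$. So $F$
is divisible by a power of $p_3=a_2^3-a_1^3$ with exponent at least $(w-e)/3$.
Then $\Psi$ vanishes to order at least $(2k-3)/3$ on each of three lines, which
is impossible because $\deg\Psi=k-2$. Thus $w=e$, and $I$ is a constant
multiple of a power of $J_1^0$. This completes the proof of Theorem \ref{T3}.
\qed

\section{Discussion}

For $n\geq6$ and $\alpha\notin\{0,-1,-2,\ldots\}$, the three or four point
symmetries found in \cite{KDSL} generate every symmetry of
$$yy^{(n+1)}+\alpha y'y^{(n)}=0$$
which is polynomial in the derivatives or rational in all of the variables.
For even $n$ the Noether integrals of \cite{SF}, together with $C$, generate
every first integral in these classes. For odd $n$ and $\alpha\neq1$ there is
only $C$.

For even $n\geq4$ the equation $y^{(n)}=y^{-\alpha}$ is a Hamiltonian system
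with $n/2$ degrees of freedom. Our theorems apply to those of its integrals
which are free of $x$. To see this, replace $y_j$ by $C^{-j/n}y_j$, group the
terms according to the exponent of $C$ modulo one, and multiply each group by a
power of $C$ to obtain integrals in $\cA$. For $n\geq6$ Theorem \ref{T1} leaves
at most two independent integrals of this kind, since
$\partial_xJ_\xi=J_{\xi'}$. Hence, for the values of $\alpha$ considered, the
system is Liouville integrable by integrals polynomial in the derivatives if
and only if $n=4$ and $\alpha\in\{\frac32,\frac53,\frac73\}$. In particular the
$sl(2,R)$-invariant analogues of the original equation are not integrable in
this sense at any even order above four.

Some cases are not settled here. For $\alpha=0$ and $\alpha=-1$ the equation
$y^{(n)}=Cy^{-\alpha}$ is linear, but for $\alpha=-2,-3,\ldots$ it is not, and
our method gives no obstruction because the expansion in $C$ has no
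singularities. We have not treated $n\leq3$, the integrals containing $x$ for
$n=4$, or the generalised symmetries for $n=4$ and for the two pairs
$(5,\frac32)$ and $(5,\frac74)$.

\begin{thebibliography}{9}

\bibitem{Bar} O Baranovsky, Higher-derivative generalization of conformal
mechanics, arXiv:1704.04880 (2017).

\bibitem{BMZ} AH Bokhari, FM Mahomed and FD Zaman, Symmetries and integrability
of a fourth-order Euler-Bernoulli beam equation, {\it J. Math. Phys.} {\bf 51}
(2010) 053517.

\bibitem{DP} A Das and Z Popowicz, A nonlinearly dispersive fifth order
integrable equation and its hierarchy, arXiv:nlin/0404049 (2004).

\bibitem{SF} PL da Silva and IL Freire, Symmetry analysis of a class of
autonomous even-order ordinary differential equations, arXiv:1311.0313 (2013).

\bibitem{Kozlov} VV Kozlov, {\it Symmetries, Topology and Resonances in
Hamiltonian Mechanics}, Springer, Berlin, 1996.

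\bibitem{KDSL} K Krishnakumar, A Durga Devi, R Sinuvasan and PGL Leach,
Symmetry and singularity properties of Steen-Ermakov-Milne-Pinney equations,
arXiv:1911.05724 (2019).

\bibitem{Olver} PJ Olver, {\it Applications of Lie Groups to Differential
Equations}, second edition, Springer, New York, 1993.

\bibitem{Pinney} E Pinney, The nonlinear differential equation
$y''+p(x)y+cy^{-3}=0$, {\it Proc. Amer. Math. Soc.} {\bf 1} (1950) 681.

\bibitem{Ziglin} SL Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, {\it Funct. Anal. Appl.} {\bf 16} (1982)
181--189.

\end{thebibliography}

\end{document}
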